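\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Mn}{M$^\natural$}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Near-Optimal Parallel Maximization of\\ Gross Substitutes over Divisible Goods}
\author{Claude}
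\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a buyer's optimal bundle be computed to high accuracy from a few batches of value queries? We show that it can for every gross substitutes (\Mn-concave) valuation of $n$ divisible goods. A randomized algorithm finds a bundle within distance $\eps$ of an optimal one in $\Oh(\log^4 n\cdot\log(n/\eps))$ rounds of $\widetilde{\Oh}(n)$ queries each, with no assumption on smoothness or conditioning. Earlier algorithms for gross substitutes have depth polynomial in $n$ or in $1/\eps$, and general concave maximization to high accuracy requires $\widetilde{\Omega}(\sqrt n)$ rounds and $\widetilde{\Omega}(n^2)$ value queries.

We also prove a lower bound for exact real-valued queries. At inverse-polynomial or finer accuracy, the two bounds show that the optimal depth at every polynomial width $W$ is $\widetilde{\Theta}((1+n/W)\log(1/\eps))$. For indivisible goods with $U$ units each, the algorithm comes within $\Oh(n\log n)$ units of an optimal bundle in $\Oh(\log^4 n\cdot \log U)$ rounds.
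\end{abstract}

\tableofcontents

\section{Introduction}

Does finding a buyer's favorite bundle have to be a long sequential process? For gross substitutes valuations \cite{KC82}, the standard method is the greedy algorithm, which chooses goods one after another \cite{PL17}. Scaling algorithms make it efficient for large quantities, but they still use about $n^2$ evaluations per bit of precision and have depth polynomial in $n$ \cite{Shi04}. Kupfer, Qian, Balkanski, and Singer \cite{KQBS20} showed that a $(1-\eps)$-approximation needs only $\Oh(\log n)$ rounds of queries when $\eps$ is constant. Their depth grows polynomially with $1/\eps$, which leaves open whether small depth is compatible with high accuracy.

We answer this question for divisible goods. Each bit of precision can be obtained in polylogarithmically many rounds with nearly linearly many queries, and both counts are optimal up to logarithmic factors. Since our hard instances are separable, general gross substitutes valuations turn out to be essentially as easy to maximize as sums of one-variable functions. For indivisible goods our answer is partial: we reach the optimum up to $\Oh(n\log n)$ units, which gives nothing when each good has a single unit.

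\paragraph{Problem setting.}
Let $N=\{1,\dots,n\}$ be the set of goods, with $n\ge2$. We take $\K=\R$ for divisible goods and $\K=\Z$ for indivisible goods. Bundles lie in a box $[0,u]:=\{x\in\K^n:0\le x\le u\}$. Write $x(S):=\sum_{i\in S}x_i$, and introduce an extra index $0$ by setting $x_0:=-x(N)$ and $e_0:=0$. We use the exchange formulation of gross substitutes due to Murota and Shioura \cite{MS99,MS04}:

\begin{assumption}[Gross substitutes]\label{ass:gs}
The function $v:[0,u]\to\R$ is \Mn-concave. That is, for all $x,y\in[0,u]$ and $i\in N\cup\{0\}$ with $x_i>y_i$, there is $j\in N\cup\{0\}$ with $x_j<y_j$ such that
\begin{equation}\label{eq:exchange}
v(x)+v(y)\le v\bigl(x-\alpha(e_i-e_j)\bigr)+v\bigl(y+\alpha(e_i-e_j)\bigr).
\end{equation}
If $\K=\Z$ this is required for $\alpha=1$. If $\K=\R$ it is required for all sufficiently small $\alpha>0$, and $v$ is also continuous and concave.
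\end{assumption}

On $\{0,1\}^n$ this is the Kelso--Crawford condition \cite{FY03}, and on larger integer boxes it is the strong substitutes condition \cite{MSt09}. For divisible goods it is stronger than submodularity of the indirect utility, since it also includes the law of aggregate demand. Examples include laminar concave functions, the profit from routing supplies through a network with convex costs, and quadratics $\langle b,x\rangle-\frac12x^\top A^{-1}x$ where $A$ is a nonsingular symmetric diagonally dominant M-matrix \cite{Mur03}.

Subtracting a linear function preserves Assumption~\ref{ass:gs}, so we absorb prices into $v$. The task is to maximize $v$ over the box, with or without a constraint $x(N)=k$. We call a feasible point \emph{$\eps$-optimal} if its value is at least $\max v-\eps(\max v-\min v)$, with both extrema taken over feasible points.

\paragraph{Parallel oracle model.}
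An algorithm works in rounds. In each round it names a set of bundles, chosen using earlier answers and private randomness, and learns their exact values. Its \emph{depth} is the number of rounds, and its \emph{width} is the size of the largest batch. We count only queries.

\paragraph{Polylogarithmic depth for divisible goods.}
Our main result is the following algorithm.

\begin{theorem}[Corollary~\ref{cor:upper}, informal]\label{thm:main}
Let $v:[0,1]^n\to\R$ satisfy Assumption~\ref{ass:gs} with $\K=\R$, and let $\eps\in(0,1/2]$. There is an algorithm of depth $\Oh(\log^4n\cdot\log(n/\eps))$ and width $\Oh(n\log\log(n/\eps))$ which, with probability $0.99$, returns a point within $\ell_1$-distance $\eps$ of a maximizer. An $\eps$-optimal point can be found within the same bounds.
\end{theorem}

\begin{remark}
The algorithm uses its answers only to compare bundles. Hence no Lipschitz constant or condition number enters the bound, and the distance guarantee also holds if the oracle reports any strictly increasing function of $v$.
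\end{remark}

Neither bound holds for general concave functions. At inverse-polynomial accuracy, these require $\widetilde{\Omega}(\sqrt n)$ rounds of polynomial width \cite{BJLLS19} and $\widetilde{\Omega}(n^2)$ value queries \cite{Ker26,ZZQL26}.

\paragraph{The depth-width tradeoff.}
An exact answer is a real number and could in principle carry many bits about many goods. We show that this does not help, which determines the depth at every polynomial width. Logarithms are in base $2$, and tildes in our bounds hide powers of $\log(n\log(1/\eps))$.

\begin{theorem}[Corollary~\ref{cor:lower}, informal]\label{thm:tradeoff}
There is an absolute constant $C$ such that, for $\eps\le n^{-C}$ and $W\le\operatorname{poly}(n)$, the least depth at which a width-$W$ algorithm can find an $\eps$-optimal bundle of $n$ divisible goods is
\begin{equation}
\widetilde{\Theta}\left(\left(1+\frac nW\right)\log\frac1\eps\right).
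\end{equation}
The lower bound holds already for separable concave functions.
\end{theorem}

Thus parallel queries give a nearly linear speedup up to width $n$, and only a logarithmic gain from there to any polynomial width.

\paragraph{Indivisible goods with many units.}
The same algorithm applies on the integer lattice, where rounding limits its resolution.

\begin{theorem}[Corollary~\ref{cor:lattice}, informal]\label{thm:lattice}
Let $U\ge2$ and let $v:\{0,\dots,U\}^n\to\R$ satisfy Assumption~\ref{ass:gs}. A bundle within $\ell_1$-distance $\Oh(n\log n)$ of a maximizer can be found with probability $0.99$ in $\Oh(\log^4n\cdot\log U)$ rounds of $\Oh(n\log\log(2U))$ queries each.
\end{theorem}

\paragraph{Open questions.}
The main question we do not settle is whether a gross substitutes function on $\{0,1\}^n$ can be maximized exactly in polylogarithmic depth. Our algorithm needs to query near fractional bundles, and on $\{0,1\}^n$ the rounding error is comparable to the diameter of the domain.

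A second question is the correct power of $\log n$, which we have not optimized. At polynomial width and inverse-polynomial accuracy, our upper bound is $\Oh(\log^5n)$ rounds, while our lower bound is only a constant.

\subsection{Related work}

\paragraph{Sequential algorithms for gross substitutes.}
Shioura \cite{Shi98} gave the first polynomial algorithm for M-convex minimization. It rests on the minimizer cut theorem, which extracts a bound on one coordinate of the optimum from the best local exchange. Scaling methods \cite{MMS02,Shi04,Tam05} find an exact integer optimum with $\Oh(n^3\log U)$ evaluations on general domains and $\Oh(n^2\log U)$ on boxes; see \cite[Section 2.2]{Shi22}. For divisible goods one can also apply Protasov's method for general convex functions \cite{Pro96}, which uses $\Oh(n^2\log n\log(1/\eps))$ evaluations. We know of no earlier subquadratic bound at high accuracy.

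\paragraph{Adaptive complexity.}
The study of adaptivity in submodular maximization began with \cite{BS18}. The work closest to ours is \cite{KQBS20}, which treats monotone gross substitutes set functions under a cardinality constraint. That paper also proves a nearly logarithmic round lower bound when only sets of size at most $k$ may be queried. Polynomially many rounds are necessary for the neighboring problems of submodular minimization and matroid intersection \cite{CCK21}, and for finding a matroid basis with independence queries \cite{KUW88}. Unlike an independence oracle, our oracle returns a finite value on the whole box, and the algorithm relies on this.

\paragraph{Decomposition and online learning.}
Splitting the goods into two groups and recursing is the basis of the algorithms of Fujishige \cite{Fuj80} and Groenevelt \cite{Gro91} for separable objectives over polymatroids. Those algorithms compute an exact split. We use an approximate one and bound the resulting displacement of the optimum. Part of that bound adapts the proximity argument of \cite{MMS02}. The split is chosen by online linear optimization with an $\ell_p$ regularizer \cite{NY83,SS12}, and the success probability is amplified by the metric median trick of \cite{NY83}.

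\paragraph{Zero-chain lower bounds.}
Nested one-dimensional instances are the classical source of $\log(1/\eps)$ lower bounds \cite{NY83}. See \cite{KM68} for parallel search and \cite{DDL26} for the exact-value model. Our round bound uses the zero-chain method \cite{Nem94,CDHS20}, with the coupling between a gated instance and its truncations arranged as in \cite{Dog26}. To multiply the query bound by $n$, we combine the gates with a Gaussian channel argument of the kind used in sparse recovery \cite{PW11}.

\subsection{Statement of AI usage}
This paper, including its proofs, was produced by an AI system. The proofs have not been checked by a human referee or a proof assistant.

\section{Proof ideas and intuition}

Consider a differentiable $v$ under the constraint $x(N)=k$, and let $z$ be its maximizer.

\paragraph{Single split.}
At a feasible point $x$, sort the goods by the marginal values $\partial_iv(x)$. Let $S$ be the upper half and $T$ the lower half. Now pose two independent problems: redistribute the quantity $x(S)$ within $S$ while holding $x$ fixed on $T$, and do the same with the roles reversed. Joining their solutions gives a point $z'$. We prove that
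\begin{equation}\label{eq:informal}
\|z'-z\|_1\le2\bigl(z(S)-x(S)\bigr).
\end{equation}
The reason is that holding $T$ fixed can only push each good of $S$ below its optimal quantity. The errors on $S$ therefore share a sign, and their total is the error in the sum. As a result, $x$ may be wrong in every coordinate and still give a good split. It only has to get one number nearly right.

\paragraph{Finding a good split.}
We do not know $z(S)$, and $S$ changes whenever $x$ does. However, the right side of \eqref{eq:informal} is $2\langle\one_S,z-x\rangle$, twice the regret of playing $x$ against the linear reward $\one_S$. If an online learner proposes the points $x$, then the average of these quantities is small. Each one is nonnegative by \eqref{eq:informal}, so a uniformly random round gives a good split. The rewards lie in $\{0,1\}^n$ whatever the scale of $v$, which explains why conditioning plays no role.

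\paragraph{Multiple splits.}
Suppose we know a point within $\ell_1$-distance $D$ of $z$. In $\Oh(\log^3n)$ rounds, the learner brings the expected splitting error down to a small multiple of $D/\log n$. We then split both halves in parallel and continue. After $\log n$ levels every group is a single good whose quantity is fixed, and the accumulated error is a small fraction of $D$. Each group needs marginal values only for its own goods, so a round costs $n$ queries at every level. Repeating the whole procedure halves the distance each time.

\paragraph{Lower bound.}
For each good we hide a sequence of digits which locate its optimal quantity. A query depends on a digit only if it already lies in the small windows selected by the preceding digits. This forces one round per digit. It does not yet force many queries, because one exact value could encode a digit of every good. We therefore add a little Gaussian noise to each digit and make the answer affine in the noisy digits. An answer then carries about as much information as one digit, so the number of queries must be proportional to the total number of digits.

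\section{Setting}

\subsection{Notation}
We write $\wedge$ and $\vee$ for coordinatewise minimum and maximum, and $t_+:=\max\{t,0\}$. When we \emph{exchange $(x,y)$ at $i$}, we apply \eqref{eq:exchange} and call the resulting index $j$ the \emph{partner}. If $x(N)=y(N)$, the partner lies in $N$. In the integer case, ``small $\alpha$'' means $\alpha=1$.

To break ties consistently, define
\begin{equation}
V(x):=(v(x),x_1,\dots,x_n)\in\R^{n+1}
\end{equation}
and order $\R^{n+1}$ lexicographically. This total order is preserved by addition and by positive scaling. Inequality \eqref{eq:exchange} holds with $V$ in place of $v$, because the last $n$ coordinates of its two sides agree. For the same reason, $V$ satisfies the concavity inequality when $\K=\R$. Every nonempty compact subset of $[0,u]$ has a unique maximizer of $V$, which we call its \emph{best point}.

It suffices to treat the constrained problem. To remove the constraint, add a dummy good $n+1$ with capacity $u(N)$ which does not affect the value, and require the total to be $u(N)$. This preserves Assumption~\ref{ass:gs}. Indeed, the old coordinate $x_0$ is the sum of the new coordinates indexed by $0$ and $n+1$. If $i\in N$ had partner $0$, then one of these two indices can serve as its partner. If $i\in\{0,n+1\}$, then either the other of the two can serve, with equality in \eqref{eq:exchange}, or the old coordinates satisfy $x_0>y_0$ and we use the old partner of $0$.

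\subsection{Query model}

\begin{definition}[Parallel value-query algorithm]\label{def:alg}
An algorithm of depth $T$ and width $W$ first draws a random seed independently of $v$. In each of at most $T$ rounds it selects at most $W$ points of $[0,u]$ and receives the exact value of $v$ at each. It then outputs a feasible point. The points selected in a round, and the output, are measurable functions of the seed and the answers from completed rounds.
\end{definition}

Bounds on depth, width, and total queries hold on every execution. We may assume that an algorithm is defined, and obeys these bounds, on arbitrary sequences of real answers, by stopping it before it would exceed a bound.

\section{Upper bound for gross substitutes}

Throughout this section $v$ satisfies Assumption~\ref{ass:gs}, the set $X:=\{x\in[0,u]:x(N)=k\}$ is nonempty, and $z^\star$ is its best point. Fix a step $0<h\le\min_iu_i$, with $h=1$ if $\K=\Z$. To leave room for forward differences we work in the smaller box with upper corner $\bar u:=u-h\one$. Set
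\begin{equation}
H:=\lceil\log n\rceil,\qquad R:=768^2H^3,\qquad
\omega:=\begin{cases}2n^2h,&\K=\R,\\2n,&\K=\Z.\end{cases}
\end{equation}
The algorithm will use $H$ levels of $R$ rounds each, and $\omega$ will bound the discretization error of one level.

\subsection{Splitting by marginal values}

We first record the standard fact that restricting some goods moves all the others in one direction.

\begin{lemma}[Changing the bounds]\label{lem:bounds}
Let $0\le l\le r\le u$ in $\K^n$, and let $z$ be the best point of $F=\{y\in\K^n:l\le y\le r,\ y(N)=k\}$. Let $z'$ be the best point of a nonempty set $F'\subseteq F$.
\begin{enumerate}
\item[(i)] If $F'$ is obtained by lowering $r$ to $r'\in\K^n$, then $z'\ge z\wedge r'$.
\item[(ii)] If $F'$ is obtained by raising $l$ to $l'\in\K^n$, then $z'\le z\vee l'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), suppose $z'_i<\min\{z_i,r'_i\}$. Exchange $(z,z')$ at $i$, with partner $j\in N$. For small $\alpha$ we have $z-\alpha(e_i-e_j)\in F$ and $z'+\alpha(e_i-e_j)\in F'$. These points have strictly smaller $V$ than $z$ and $z'$, respectively, which contradicts \eqref{eq:exchange}. For (ii), suppose $z'_i>\max\{z_i,l'_i\}$ and exchange $(z',z)$ at $i$ in the same way.
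\end{proof}

Let $\bar X:=X\cap[0,\bar u]$. For $x\in\bar X$ and $P\subseteq N$, define
\begin{equation}
F(P,x):=\{y\in\bar X:\ y_i=x_i\text{ for all }i\in N\setminus P\},
\end{equation}
and let $\opt(P,x)$ be its best point. In words, we redistribute the quantity $x(P)$ optimally within $P$. The next lemma is the precise form of \eqref{eq:informal}.

\begin{lemma}[Splitting]\label{lem:split}
Let $x\in\bar X$, and let $P\subseteq N$ be the disjoint union of $S$ and $T$, where
\begin{equation}\label{eq:sorted}
V(x+he_i)\ge V(x+he_j)\qquad(\forall i\in S,\ j\in T).
\end{equation}
Put $z:=\opt(P,x)$, $a:=\opt(S,x)$, and $b:=\opt(T,x)$. Then
\begin{equation}
\sum_{i\in S}|a_i-z_i|+\sum_{j\in T}|b_j-z_j|\le2\bigl(z(S)-x(S)\bigr)+
\begin{cases}2|P|^2h,&\K=\R,\\0,&\K=\Z.\end{cases}
\end{equation}
\end{lemma}
\begin{proof}[Proof sketch]
Imposing the lower bounds $y_j\ge x_j$ on $T$ can only decrease the coordinates in $S$, by Lemma~\ref{lem:bounds}. Condition \eqref{eq:sorted} implies that moving quantity from $S$ to $T$ is unprofitable, so these lower bounds are tight, up to $\Oh(|P|h)$ in the divisible case. Hence $a\le z$ on $S$ up to this error, and symmetrically $b\ge z$ on $T$. Summing gives the claim. Appendix~\ref{app:upper} contains the complete argument.
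\end{proof}

\subsection{Derivation of upper bound}

Suppose $\bar X$ is nonempty and let $\bar z$ be its best point. The following procedure takes a point $c\in\bar X$ and a radius $D>0$. Put $p:=1+1/H$ and $\eta:=D/\sqrt{HR}$.

\paragraph{The procedure $\textsc{Refine}(c,D)$.}
At level $\ell$ we hold a partition $\mathcal P_\ell$ of $N$, together with a \emph{context} $x^P\in\bar X$ for each block $P$. Initially $\mathcal P_0=\{N\}$ and $x^N=c$. Define the polytope
\begin{equation}
K_\ell:=\{y\in\R^n:\ 0\le y\le\bar u,\ \ y(P)=x^P(P)\text{ for all }P\in\mathcal P_\ell\}.
\end{equation}
For $\ell=0,\dots,H-1$, perform the following for $t=1,\dots,R$:
\begin{enumerate}
\item Compute
\begin{equation}\label{eq:ftrl}
y^t:=\argmax_{y\in K_\ell}\ \sum_{s<t}\langle g^s,y\rangle-\frac1{2\eta}\|y-c\|_p^2.
\end{equation}
\item If $\K=\R$, put $\tilde y^t:=y^t$. If $\K=\Z$, round each coordinate up or down to obtain an integer point $\tilde y^t\in K_\ell$. This is possible because the bounds and block totals are integers.
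\item For each block $P$, let $x^{t,P}\in\bar X$ agree with $\tilde y^t$ on $P$ and with $x^P$ elsewhere. In one round, query $v(x^{t,P}+he_i)$ for every block $P$ and every $i\in P$.
\item Let $S^{t,P}$ consist of the $\lfloor|P|/2\rfloor$ indices $i\in P$ with the largest $V(x^{t,P}+he_i)$. Let $g^t\in\{0,1\}^n$ be the indicator of $\bigcup_PS^{t,P}$.
\end{enumerate}
Then draw $\tau\in\{1,\dots,R\}$ uniformly. Form $\mathcal P_{\ell+1}$ by splitting each $P$ into $S^{\tau,P}$ and $P\setminus S^{\tau,P}$, discarding empty sets, and give both parts the context $x^{\tau,P}$.

All blocks of $\mathcal P_H$ are singletons, so $K_H$ consists of one point, which is the output. It lies in $\bar X$ because splitting preserves totals. The procedure has depth $HR$ and width $n$.

We use the following regret bound for follow-the-regularized-leader \cite[Theorem 2.11]{SS12}. Suppose the regularizer $\Psi\ge0$ is $\sigma$-strongly convex for a norm, and the linear rewards have dual norm at most $G$. Then for every reward sequence and every feasible $z$,
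\begin{equation}\label{eq:regret}
\sum_{t=1}^R\langle g^t,z-y^t\rangle\le\Psi(z)+\frac{RG^2}{\sigma}.
\end{equation}
We also use that $\frac12\|\cdot\|_p^2$ is $(p-1)$-strongly convex for $\|\cdot\|_p$ when $1<p\le2$ \cite{SS12}.

\begin{lemma}[Contraction]\label{lem:refine}
If $\|c-\bar z\|_1\le D$ and $D\ge64H\omega$, then with probability at least $3/4$ the output of $\textsc{Refine}(c,D)$ is within $\ell_1$-distance $D/8$ of $\bar z$.
\end{lemma}
\begin{proof}
Define $z^\ell\in K_\ell$ by $z^\ell_i:=\opt(P,x^P)_i$ for $i\in P\in\mathcal P_\ell$. Then $z^0=\bar z$, and $z^H$ is the output.

Condition on everything before level $\ell$. This fixes $z^\ell$ and all the vectors $y^t,g^t$ of that level. Since $F(P,x^{t,P})=F(P,x^P)$, we may apply Lemma~\ref{lem:split} to each block at the point $x^{\tau,P}$ and sum. Using $\sum_P|P|^2\le n^2$ when $\K=\R$, and $\|\tilde y^\tau-y^\tau\|_1\le n$ when $\K=\Z$, we get
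\begin{equation}\label{eq:level}
\|z^{\ell+1}-z^\ell\|_1\le2\langle g^\tau,z^\ell-y^\tau\rangle+\omega.
\end{equation}

Let $E_\ell$ be the event $\|z^\ell-c\|_1\le2D$. The regularizer in \eqref{eq:ftrl} is $1/(\eta H)$-strongly convex for $\|\cdot\|_p$. The dual exponent is $H+1$, so the rewards have dual norm at most $n^{1/(H+1)}\le2$. Since $\|\cdot\|_p\le\|\cdot\|_1$, on $E_\ell$ the bound \eqref{eq:regret} gives
\begin{equation}
\sum_{t=1}^R\langle g^t,z^\ell-y^t\rangle\le\frac{2D^2}{\eta}+4\eta HR=6D\sqrt{HR}.
\end{equation}
Put $Z:=\sum_{\ell<H}\one_{E_\ell}\|z^{\ell+1}-z^\ell\|_1$. Averaging \eqref{eq:level} over $\tau$ and summing over levels,
\begin{equation}
\mathbb E Z\le12DH\sqrt{H/R}+H\omega\le\frac D{64}+\frac D{64}=\frac D{32}.
\end{equation}
By Markov's inequality, $Z\le D/8$ with probability at least $3/4$. In that case every $E_\ell$ holds, by induction: if $E_0,\dots,E_{\ell-1}$ hold, then $\|z^\ell-c\|_1\le D+Z\le2D$. Therefore $\|z^H-z^0\|_1\le Z\le D/8$.
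\end{proof}

Iterating gives a bound which covers both kinds of goods.

\begin{proposition}[Parameterized upper bound]\label{prop:upper}
Let $\delta\in(0,1/2]$ and $J:=\max\{1,\lceil\log(u(N)/\omega)\rceil\}$. There is an algorithm of depth $JHR$ and width $n\lceil8\ln(J/\delta)\rceil$ whose output $\hat x\in X$ satisfies
\begin{equation}
\mathbb P\bigl(\|\hat x-z^\star\|_1\le65H\omega\bigr)\ge1-\delta.
\end{equation}
\end{proposition}
\begin{proof}
If $\bar X$ is empty, then $u(N)-k<nh$. Any two points of $X$ are then within distance $2nh\le\omega$, and we output any of them. Otherwise Lemma~\ref{lem:bounds}(i) gives $\bar z\ge z^\star-h\one$. The two points have the same total, so $\|\bar z-z^\star\|_1\le2nh\le\omega$.

Start from any $c\in\bar X$ and $D:=u(N)$, so that $\|c-\bar z\|_1\le D$. While $D>64H\omega$, run $m:=\lceil8\ln(J/\delta)\rceil$ independent copies of $\textsc{Refine}(c,D)$ in parallel. Replace $c$ by an output which is within $D/4$ of more than half of the outputs, if there is one, and halve $D$. There are at most $J$ iterations.

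Suppose $\|c-\bar z\|_1\le D$ at the start of an iteration. By Lemma~\ref{lem:refine} and Hoeffding's inequality, more than half of the outputs are within $D/8$ of $\bar z$, except with probability $e^{-m/8}\le\delta/J$. Each of these accurate outputs is eligible to be the new $c$. Conversely, every eligible output is within $D/4$ of an accurate one, and so within $3D/8\le D/2$ of $\bar z$. By a union bound, the final $c$ is within $64H\omega$ of $\bar z$ with probability at least $1-\delta$.
\end{proof}

Choosing $h$ small yields the result stated in Theorem~\ref{thm:main}.

\begin{corollary}[Asymptotic upper bound, divisible goods]\label{cor:upper}
Let $\K=\R$, $u=\one$, and $\eps,\delta\in(0,1/2]$. Consider maximizing $v$ either without a constraint or subject to $x(N)=k$, where $1\le k\le n-1$. With probability at least $1-\delta$, each of the following can be found with depth $\Oh(\log^4n\cdot\log(n/\eps))$ and width $\Oh(n\log(\log(n/\eps)/\delta))$:
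\begin{enumerate}
\item[(i)] a feasible point within $\ell_1$-distance $\eps$ of a maximizer;
\item[(ii)] an $\eps$-optimal point.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), add the dummy good if there is no constraint, and apply Proposition~\ref{prop:upper} with $h$ chosen so that $65H\omega=\eps$. Then $J=\Oh(\log(n/\eps))$ and $HR=\Oh(\log^4n)$.

For (ii), use (i) to find $\hat x$ within $\eps/n$ of a maximizer $z$. Let $o:=\frac12\one$ in the unconstrained case and $o:=\frac kn\one$ otherwise, and output $x':=(1-\eps)\hat x+\eps o$. We have
\begin{equation}
x'=(1-\eps)z+\eps w,\qquad w:=o+\frac{1-\eps}{\eps}(\hat x-z).
\end{equation}
The point $w$ is feasible, since $\|w-o\|_\infty\le1/n$ and it has the required total when there is one. Concavity gives $v(x')\ge(1-\eps)\max v+\eps\min v$.
\end{proof}

\subsection{Indivisible goods}

\begin{corollary}[Many units]\label{cor:lattice}
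Let $\K=\Z$, $u=U\one$ with $U\ge2$, and $\delta\in(0,1/2]$. With or without a constraint $x(N)=k$, an algorithm of depth $\Oh(\log^4n\cdot\log U)$ and width $\Oh(n\log(\log(2U)/\delta))$ finds a feasible point within $\ell_1$-distance $\Oh(n\log n)$ of a maximizer, with probability at least $1-\delta$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:upper} with $h=1$, after adding the dummy good if needed. Here $J=\Oh(\log U)$ and $65H\omega=\Oh(n\log n)$.
\end{proof}

\begin{remark}
Steepest ascent by single exchanges follows a shortest path to a nearest maximizer \cite{Shi22}. Starting it from the output above gives an exact maximizer after $\Oh(n\log n)$ further rounds of width $\Oh(n^2)$. The part of the depth which is polynomial in $n$ is thus independent of $U$.
\end{remark}

\section{Lower bound for separable valuations}

In this section $\K=\R$, the domain is $[0,1]^n$, and there is no constraint. Our instances have the form $v(x)=\sum_i\phi_i(x_i)$ with each $\phi_i$ continuous and concave. Such a function satisfies \eqref{eq:exchange} for every $j$ with $x_j<y_j$.

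\subsection{Hard instances via noisy digits}

Fix integers $B,L\ge1$ and put
\begin{equation}
M:=2B+4,\qquad\gamma:=\frac1{3M^3},\qquad\mathcal D:=\{2,4,\dots,2B\}.
\end{equation}

\paragraph{Defining one level.}
For $\theta\in\R$, let $\psi_\theta:\R\to\R$ vanish outside $(0,M)$ and interpolate linearly between consecutive integers, with
\begin{equation}
\psi_\theta(j):=2M^2+2\theta j-j^2\qquad(j=1,\dots,M-1).
\end{equation}
For $d\in\mathcal D$, let $\psi_{d,\theta}$ be the same interpolation after replacing the value at $d+1$ by $\psi_\theta(d)$. Thus $\psi_{d,\theta}$ is constant on $[d,d+1]$ and equals $\psi_\theta$ outside $(d,d+2)$. Both functions are affine in $\theta$.

\paragraph{Defining the gates.}
Take digits $d_1,\dots,d_L\in\mathcal D$ and noise values $\xi_1,\dots,\xi_L\in\R$. Append the fixed values $d_{L+1}:=2$ and $\xi_{L+1}:=0$, and set $\theta_\ell:=d_\ell+\frac12+\xi_\ell$. For $t\in[0,1]$ define
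\begin{equation}\label{eq:phi}
s_1:=Mt,\qquad s_{\ell+1}:=M(s_\ell-d_\ell),\qquad
\phi(t):=\sum_{\ell=1}^{L+1}\gamma^{\ell-1}\psi_{d_\ell,\theta_\ell}(s_\ell).
\end{equation}
For $\ell\le L$, we say that $t$ \emph{opens gate $\ell$} if $s_\ell\in(d_\ell,d_\ell+2)$. Different values of $d_\ell$ give disjoint windows. The following properties are verified in Appendix~\ref{app:construction}.

\begin{lemma}[Properties of $\phi$]\label{lem:construction}
\leavevmode
\begin{enumerate}
\item[(i)] If $t$ does not open gate $r$, then it opens no later gate, and
\begin{equation}\label{eq:truncation}
\phi(t)=\phi^{[r]}(t):=\sum_{\ell<r}\gamma^{\ell-1}\psi_{d_\ell,\theta_\ell}(s_\ell)+\gamma^{r-1}\psi_{\theta_r}(s_r).
\end{equation}
\item[(ii)] If $|\xi_\ell|\le1/4$ for all $\ell$, then $\phi$ is continuous and concave on $[0,1]$, with values in $[0,4M^2]$. Moreover, every $t$ which does not open gate $L$ satisfies $\phi(t)\le\max\phi-\gamma^LM^2$.
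\end{enumerate}
\end{lemma}

\paragraph{Defining the distribution.}
Let $m:=nL$ and $\sigma:=1/(20\sqrt m)$. For each good $i$ and level $\ell\le L$, independently draw $d_{i,\ell}$ uniformly from $\mathcal D$ and $\xi_{i,\ell}$ from $\mathcal N(0,\sigma^2)$. Let $\phi_i$ be given by \eqref{eq:phi} with these parameters, and set $v(x):=\sum_i\phi_i(x_i)$. This instance has $m$ gates.

\subsection{Derivation of lower bound}

We need a limit on what linear measurements can reveal about noisy digits. Its proof is in Appendix~\ref{app:channel}.

\begin{lemma}[Linear measurements]\label{lem:channel}
Consider a deterministic procedure which adaptively chooses $Q\le m$ affine functions, learns their exact values at $\theta=(\theta_{i,\ell})$, and guesses $d=(d_{i,\ell})$. Its guess is correct with probability at most $(41Bm)^Q/B^m$.
\end{lemma}

\begin{proposition}[Parameterized lower bound]\label{prop:lower}
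Suppose $B\ge410m^3$ and $4n\eps<\gamma^L$. Let $\mathcal A$ return an $\eps$-optimal point with probability at least $1/2$ for every separable continuous concave function on $[0,1]^n$. Then:
\begin{enumerate}
\item[(i)] $\mathcal A$ makes more than $nL/2$ queries on some execution.
\item[(ii)] If $\mathcal A$ has width $W\le B/(10L)$, then its depth is at least $L$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Chebyshev's inequality, all $|\xi_{i,\ell}|\le1/4$ except with probability $16m\sigma^2=1/25$. In that case Lemma~\ref{lem:construction} shows that $v$ is admissible, that its range is at most $4nM^2$, and that every $\eps$-optimal point opens all $m$ gates. So the output of $\mathcal A$ opens all gates with probability at least $12/25$. By averaging, we may fix a seed for which this remains true. We show that if either conclusion fails, this probability is at most $1/10$.

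\textbf{(i)}. Suppose $\mathcal A$ makes $Q=\lfloor m/2\rfloor$ queries, padding if necessary. List them in order and regard the output as query $Q+1$. If the output opens all gates, record for each gate the first query which opens it, and call this record the \emph{schedule}. There are at most $(Q+1)^m\le m^m$ schedules.

For each fixed schedule we build a procedure as in Lemma~\ref{lem:channel} by simulating $\mathcal A$. At query $q$, it first goes through the gates scheduled for time $q$, in increasing order of level. For gate $(i,\ell)$ it computes $s_\ell$ from coordinate $i$ of the query and the earlier digits of good $i$. It then guesses that $d_{i,\ell}$ is the element $d\in\mathcal D$ with $s_\ell\in(d,d+2)$. Next it finds the first unopened gate of each good, by testing the gates whose digits it has guessed and treating the others as unopened. By \eqref{eq:truncation}, or by \eqref{eq:phi} for a good with all gates open, the answer is now a known affine function of $\theta$. If $q\le Q$, the procedure measures this function and passes the value to $\mathcal A$. If any step is impossible, it stops with an arbitrary guess.

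Whenever the true execution has the given schedule, induction on $q$ shows that the simulation reproduces it and guesses every digit correctly. Summing the bound of Lemma~\ref{lem:channel} over schedules, the output opens all gates with probability at most
\begin{equation}
m^m\,\frac{(41Bm)^{m/2}}{B^m}=\left(\frac{41m^3}{B}\right)^{m/2}\le\frac1{10}.
\end{equation}

\textbf{(ii)}. Suppose the depth is $T<L$, and regard the output as a single query in round $T+1$. Consider an auxiliary execution in which round $r$ is answered with $\phi_1^{[r]}$ in place of $\phi_1$. The function $\phi_1^{[r]}$ depends only on the first $r$ levels of good $1$. Hence the auxiliary queries in round $r$, together with $d_{1,1},\dots,d_{1,r-1}$, are independent of $d_{1,r}$. Each of them therefore opens gate $(1,r)$ with probability at most $1/B$.

By a union bound, with probability at least $1-LW/B\ge9/10$ no auxiliary query in any round $r$ opens gate $(1,r)$. On this event, Lemma~\ref{lem:construction}(i) and induction on $r$ show that the auxiliary and true executions coincide. In particular, the true output does not open gate $(1,T+1)$.
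\end{proof}

It remains to choose $B$ and $L$. This gives the precise form of Theorem~\ref{thm:tradeoff}.

\begin{corollary}[Depth-width tradeoff]\label{cor:lower}
There is an absolute constant $C$ such that the following holds for $n\ge2$, $\eps\le n^{-C}$, and $W\ge1$. Put $\Lambda:=\log(1/\eps)$. Let $T^\star$ be the least depth of a width-$W$ algorithm which finds an $\eps$-optimal point with probability at least $1/2$ for every $v:[0,1]^n\to\R$ satisfying Assumption~\ref{ass:gs}. Then
\begin{equation}
\Omega\left(\left(1+\frac nW\right)\frac{\Lambda}{\log(nW\Lambda)}\right)\le T^\star\le\Oh\left(\left(1+\frac nW\right)\Lambda\log\Lambda\cdot\log^4n\right).
\end{equation}
\end{corollary}
\begin{proof}
For the upper bound, use Corollary~\ref{cor:upper} and divide each round into batches of size $W$. For the lower bound, take
\begin{equation}
B:=\lceil410W(n\Lambda)^3\rceil,\qquad L:=\left\lfloor\frac{\Lambda}{2\log(3M^3)}\right\rfloor.
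\end{equation}
Suppose first that $L\ge1$, so that $L=\Omega(\Lambda/\log(nW\Lambda))$. Since $L\le\Lambda$, both conditions on $B$ in Proposition~\ref{prop:lower} hold. Also $\gamma^L\ge\sqrt\eps>4n\eps$ when $C$ is large. Hence $T^\star\ge\max\{L,nL/(2W)\}$, as required.

For large $C$ we have $L\ge1$ whenever $W\le n$. So if $L=0$, then $W>n$ and $\Lambda=\Oh(\log(nW\Lambda))$, and the claim reduces to $T^\star\ge1$. This follows from the case $W=1$, which shows that at least one query is needed.
\end{proof}

\appendix

\section{Proofs for the upper bound}\label{app:upper}

\subsection{From marginal values to exchanges}

The algorithm compares additions, whereas the constraint $x(N)=k$ allows only exchanges. The following lemma connects the two.

\begin{lemma}\label{lem:local}
Let $x\in[0,\bar u]$, let $i,j\in N$ be distinct with $x_i\ge h$, and put $\Delta:=e_j-e_i$. If $V(x+he_i)\ge V(x+he_j)$, then $V(x+h\Delta)\le V(x)$.
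\end{lemma}
\begin{proof}
It suffices to prove
\begin{equation}\label{eq:local}
v(x+h\Delta)+v(x+he_i)\le v(x)+v(x+he_j).
\end{equation}
Indeed, the arguments on the two sides have the same sum, so \eqref{eq:local} then holds for $V$, and the claim follows.

If $\K=\Z$, exchange $(x+\Delta,\,x+e_i)$ at $j$. Among the indices in $N\cup\{0\}$, the first point is smaller only at $i$. So the partner is $i$, which gives \eqref{eq:local}.

If $\K=\R$, define the continuous concave functions $f(s):=v(x+s\Delta)$ and $g(s):=v(x+he_i+s\Delta)$ on $[0,h]$. For $0<s<s'<h$, exchange $(x+s'\Delta,\,x+he_i+s\Delta)$ at $j$. Again the partner must be $i$, so for small $\alpha$,
\begin{equation}
f(s')-f(s'-\alpha)\le g(s+\alpha)-g(s).
\end{equation}
Thus the one-sided derivatives satisfy $f'_-(s')\le g'_+(s)$. Letting $s'\downarrow s$ gives $f'_+(s)\le g'_+(s)$. Integrating over $(0,h)$ yields $f(h)-f(0)\le g(h)-g(0)$, which is \eqref{eq:local}.
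\end{proof}

\subsection{Proof of Lemma~\ref{lem:split}: splitting by marginal values}

We may assume that $S$ and $T$ are nonempty, since otherwise the left side vanishes and $z(S)=x(S)$. Let $a'$ and $b'$ be the best points of
\begin{equation}
F_a:=\{y\in F(P,x):y_j\ge x_j\ \forall j\in T\},\qquad
F_b:=\{y\in F(P,x):y_i\le x_i\ \forall i\in S\},
\end{equation}
respectively. Both sets contain $x$. Put $\rho:=2|S||T|h$ if $\K=\R$, and $\rho:=0$ if $\K=\Z$. We first show that
\begin{equation}\label{eq:tight}
a'(T)-x(T)\le\rho,\qquad x(S)-b'(S)\le\rho.
\end{equation}

\paragraph{The integer case.}
Suppose $a'_j>x_j$ for some $j\in T$, and exchange $(a',x)$ at $j$. The partner $i$ satisfies $a'_i<x_i$, so $i\in S$. With $\Delta:=e_j-e_i$, the point $a'-\Delta$ lies in $F_a$ and is therefore strictly worse than $a'$. The exchange inequality forces $V(x+\Delta)>V(x)$, contradicting Lemma~\ref{lem:local}.

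Similarly, if $b'_i<x_i$ for some $i\in S$, exchange $(x,b')$ at $i$. The partner $j$ lies in $T$, the point $b'-\Delta$ lies in $F_b$, and we reach the same contradiction.

\paragraph{The divisible case.}
Suppose $a'_j>x_j+2|S|h$ for some $j\in T$. Define
\begin{equation}
t_i:=\min\{2h,(x_i-a'_i)_+\}\quad(i\in S),\qquad y:=x+\sum_{i\in S}t_i(e_j-e_i).
\end{equation}
Each coordinate of $y$ lies between those of $x$ and $a'$, and $y_j<a'_j$. Exchange $(a',y)$ at $j$. The partner $i$ satisfies $a'_i<y_i$, which forces $i\in S$ and $t_i=2h$. Put $\Delta:=e_j-e_i$. Since $a'-\alpha\Delta\in F_a$ for small $\alpha$, we obtain
\begin{equation}\label{eq:up}
V(y+\alpha\Delta)>V(y)\qquad\text{for all small }\alpha>0.
\end{equation}
Now let $w:=x+h\Delta$, so that $w_i>y_i$. Exchange $(w,y)$ at $i$. The only index at which $w$ is smaller than $y$ is $j$, so
\begin{equation}\label{eq:second}
V(w)+V(y)\le V(w+\alpha\Delta)+V(y-\alpha\Delta)\qquad\text{for all small }\alpha>0.
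\end{equation}
Lemma~\ref{lem:local} gives $V(w)\le V(x)$, and concavity along $\Delta$ then gives $V(w+\alpha\Delta)\le V(w)$. By \eqref{eq:second}, $V(y-\alpha\Delta)\ge V(y)$. Adding \eqref{eq:up} yields $V(y+\alpha\Delta)+V(y-\alpha\Delta)>2V(y)$, which contradicts concavity. Hence $a'_j\le x_j+2|S|h$ for all $j\in T$, and summing proves the first bound in \eqref{eq:tight}.

For the second bound, suppose $b'_i<x_i-2|T|h$ for some $i\in S$, and define
\begin{equation}
t_j:=\min\{2h,(b'_j-x_j)_+\}\quad(j\in T),\qquad y:=x+\sum_{j\in T}t_j(e_j-e_i).
\end{equation}
Exchange $(y,b')$ at $i$. The partner $j$ lies in $T$ and has $t_j=2h$. With $\Delta:=e_j-e_i$ we have $b'-\alpha\Delta\in F_b$ for small $\alpha$, so \eqref{eq:up} holds. With $w:=x+h\Delta$, exchange $(y,w)$ at $j$. The only possible partner is $i$, so \eqref{eq:second} holds. These two inequalities give the same contradiction as before, which completes the proof of \eqref{eq:tight}.

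\paragraph{Comparing the maximizers.}
The set $F_a$ arises from $F(P,x)$ by raising lower bounds on $T$. In turn, $F(S,x)$ arises from $F_a$ by lowering upper bounds on $T$. By Lemma~\ref{lem:bounds}, both $z_i\ge a'_i$ and $a_i\ge a'_i$ for all $i\in S$. Since $a(S)=x(S)$ and $a'(P)=x(P)$,
\begin{align}
\sum_{i\in S}|a_i-z_i|&\le\bigl(a(S)-a'(S)\bigr)+\bigl(z(S)-a'(S)\bigr)\\
&=z(S)-x(S)+2\bigl(a'(T)-x(T)\bigr)\le z(S)-x(S)+2\rho.
\end{align}
In the same way, Lemma~\ref{lem:bounds} gives $z_j\le b'_j$ and $b_j\le b'_j$ for all $j\in T$, so
\begin{align}
\sum_{j\in T}|b_j-z_j|&\le\bigl(b'(T)-b(T)\bigr)+\bigl(b'(T)-z(T)\bigr)\\
&=x(T)-z(T)+2\bigl(x(S)-b'(S)\bigr)\le z(S)-x(S)+2\rho.
\end{align}
Adding the two bounds proves the lemma, because $4\rho\le2|P|^2h$ when $\K=\R$. \qed

\section{Proofs for the lower bound}

\subsection{Proof of Lemma~\ref{lem:construction}: concavity and gates}\label{app:construction}

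\textbf{(i)}. If $s_r\notin(d_r,d_r+2)$, then $\psi_{d_r,\theta_r}(s_r)=\psi_{\theta_r}(s_r)$ and $s_{r+1}\notin(0,M)$. Since $0<d_\ell\le M-4$, the property $s_\ell\notin(0,M)$ passes from each level to the next. Hence no later gate is open, and all later terms of \eqref{eq:phi} vanish.

\textbf{(ii)}. Consider one level, with $\theta=d+\frac12+\xi$ and $|\xi|\le1/4$. As $0\le\theta\le M$, the values at $1,\dots,M-1$ lie in $[M^2,3M^2]$. For $1\le j\le M-2$, the slope of $\psi_\theta$ on $[j,j+1]$ is $2(d-j+\xi)$. This decreases with $j$ and has magnitude at most $2M\le M^2$. The first slope lies in $[M^2,3M^2]$ and the last in $[-3M^2,-M^2]$. After the modification at $d+1$, the slopes on the four unit intervals from $d-1$ to $d+3$ are
\begin{equation}
2+2\xi,\qquad0,\qquad-2+4\xi,\qquad-4+2\xi,
\end{equation}
which still decrease. So $\psi_{d,\theta}$ is concave on $[0,M]$, is $3M^2$-Lipschitz, and attains its maximum on $[d,d+1]$. Its slopes on either side of this interval have magnitude at least $1$.

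Define $\Phi_{L+1}:=\psi_{d_{L+1},\theta_{L+1}}$ and
\begin{equation}
\Phi_\ell(s):=\psi_{d_\ell,\theta_\ell}(s)+\gamma\,\Phi_{\ell+1}\bigl(M(s-d_\ell)\bigr),
\end{equation}
so that $\phi(t)=\Phi_1(Mt)$. We claim by downward induction that $\Phi_\ell$ vanishes outside $(0,M)$, is $3M^2$-Lipschitz, and is concave on $[0,M]$. The second term vanishes outside $(d_\ell,d_\ell+1)$ and is concave on $[d_\ell,d_\ell+1]$. Its Lipschitz constant is at most $3\gamma M^3=1$. Adding it on the flat part of the first term therefore keeps the slopes nonincreasing, which proves the claim.

It follows that $\phi$ is concave, with $0\le\phi\le3M^2/(1-\gamma)\le4M^2$. The flat parts are nested, so all terms of \eqref{eq:phi} attain their maxima at a common point. If $t$ does not open gate $L$, then the last term vanishes at $t$, whereas its maximum is at least $\gamma^LM^2$. \qed

\subsection{Proof of Lemma~\ref{lem:channel}: linear measurements}\label{app:channel}

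Subtracting known constants and applying Gram--Schmidt, we may assume that the procedure observes $Y_q=\langle a_q,d+\xi\rangle$. Here $a_1,\dots,a_Q$ are orthonormal, and $a_q$ is a function of $Y_1,\dots,Y_{q-1}$. A measurement in the span of earlier ones is already known, and we replace it by any new orthonormal direction.

Conditional on $d$ and the earlier observations, $\langle a_q,\xi\rangle$ has law $\mathcal N(0,\sigma^2)$. Let $\varphi$ be its density, put $r:=2B\sqrt m\ge\|d\|_2$, and let $\bar\varphi(y):=\sup_{|s|\le r}\varphi(y-s)$. The density of $(Y_1,\dots,Y_Q)$ given $d$ is
\begin{equation}
p_d(y)=\prod_{q=1}^Q\varphi\bigl(y_q-\langle a_q(y_1,\dots,y_{q-1}),d\rangle\bigr)\le\prod_{q=1}^Q\bar\varphi(y_q).
\end{equation}
Moreover,
\begin{equation}
\int_\R\bar\varphi=1+\frac{2r}{\sqrt{2\pi}\,\sigma}\le1+\frac r\sigma=1+40Bm\le41Bm.
\end{equation}
If $\hat d(y)$ denotes the guess, then
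\begin{equation}
\mathbb P(\hat d=d)=B^{-m}\sum_{d\in\mathcal D^m}\int_{\{y:\,\hat d(y)=d\}}p_d(y)\,dy\le B^{-m}\left(\int_\R\bar\varphi\right)^Q\le\frac{(41Bm)^Q}{B^m}.
\end{equation}
\qed

\end{document}
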